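\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\exc}{\operatorname{\mathsf{exc}}}
\newcommand{\fix}{\operatorname{\mathsf{fix}}}
\newcommand{\inv}{\operatorname{\mathsf{inv}}}
\newcommand{\pk}{\operatorname{\mathsf{pk}}}
\newcommand{\cpk}{\operatorname{\mathsf{cpk}}}
\newcommand{\cros}{\operatorname{\mathsf{cros}}}
\newcommand{\nest}{\operatorname{\mathsf{nest}}}

\begin{document}

\title[A mirror involution and Stembridge's formula]
{A mirror involution and the cycle analogue of Stembridge's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Mao and Zeng [Adv. in Appl. Math. 121 (2020), 102092] proved an
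analogue of Stembridge's peak formula for cycle peaks and excedances,
refined by crossings and nestings. We give a short proof from the
definitions. It rests on one involution, which moves a letter of a
permutation to the mirror position in a subword. No continued fraction,
lattice path or encoding of permutations is needed. The same construction
proves their companion formula with fixed points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sym_n$ be the set of permutations of $[n]:=\{1,\dots,n\}$, written
as words $\sigma=\sigma(1)\cdots\sigma(n)$. A position $i$ with
$\sigma(i)>i$ is an \emph{excedance}, and the Eulerian polynomial
$A_n(t)=\sum_{\sigma\in\Sym_n}t^{\exc\sigma}$ counts permutations by their
number of excedances. Stembridge~\cite[Remark~4.8]{Ste97} found that
\begin{equation}\label{eq:stembridge}
A_n(t)=\left(\frac{1+t}{2}\right)^{n-1}
\sum_{\sigma\in\Sym_n}\left(\frac{4t}{(1+t)^2}\right)^{\pk\sigma},
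\end{equation}
where $\pk\sigma$ counts the indices $1<i<n$ with
$\sigma(i-1)<\sigma(i)>\sigma(i+1)$. This is a form of the
$\gamma$-expansion of Foata and Sch\"utzenberger~\cite{FS70}.
Br\"and\'en~\cite{Bra08} refined it by modifying an action of Foata and
Strehl~\cite{FS74}, and Zhuang~\cite{Zhu17} extended it to the joint
distribution of peaks and descents.

Han, Mao and Zeng~\cite[Theorem~3.1]{HMZ20} obtained a cycle analogue of
Zhuang's formula which also records crossings and nestings. Their proof
passes from cyclic to linear statistics through bijections of
Clarke--Steingr\'imsson--Zeng~\cite{CSZ97}, Shin--Zeng~\cite{SZ12} and
Fran\c con--Viennot~\cite{FV79}, and then applies a continued fraction
from~\cite{SZ12}. They also proved a companion formula with fixed points,
using the Foata--Zeilberger bijection~\cite{FZ90}. Without crossings and
nestings, the companion formula is due to Cooper, Jones and
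Zhuang~\cite{CJZ19}, who used an action of Sun and Wang~\cite{SW14}.

The closest earlier work, and the shortest route to the theorem that we
know of, is that of Yan, Zhou and Lin~\cite{YZL19}. They encode
permutations by Laguerre histories and, extending an action of
Lin~\cite{Lin17}, switch the colors of level steps. Their expansion is
stated for inversions, but the argument keeps track of crossings and
nestings. Most of its work goes into showing that the encoding is a
bijection: one characterizes the admissible labels by inequalities and
rebuilds the permutation from its labels with two algorithms.

In this paper we dispense with that step and act on the word $\sigma$
itself. To create or destroy an excedance at position $i$, take the
subword of the letters $\sigma(j)$ with $(j-i)(\sigma(j)-i-1)\le0$, and
\emph{move the letter $i+1$ to the mirror position in this subword}. A
reflection is its own inverse, so there is nothing to rebuild, and the
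invariance of nestings can be read off letter by letter. We have not found
this rule in the literature. The general plan of toggling one index at a
time is that of Foata and Strehl.

Section~\ref{sec:pre} contains the definitions and two elementary
identities. The two formulae are stated in Section~\ref{sec:main} and
proved in Section~\ref{sec:proofs}. The proofs use no outside result.

\section{Background and preliminaries}\label{sec:pre}

\subsection{Permutation statistics}

We use Corteel's crossings and nestings~\cite{Cor07} with the conventions
of~\cite{HMZ20}. For $\sigma\in\Sym_n$ and $i\in[n]$, put
\begin{align*}
\cros_i\sigma&=\#\{j: j<i<\sigma(j)<\sigma(i)\ \text{ or }\
\sigma(i)<\sigma(j)\le i<j\},\\
\nest_i\sigma&=\#\{j: j<i<\sigma(i)<\sigma(j)\ \text{ or }\
\sigma(j)<\sigma(i)\le i<j\},
\end{align*}
and let $\cros\sigma$ and $\nest\sigma$ be their sums over $i$.

For a letter $a=\sigma(j)$, let $L(a)$ be the number of larger letters to
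its left and $R(a)$ the number of smaller letters to its right. Call $a$
an \emph{excedance letter} if $a>j$. By definition, the
\emph{contribution} $\nest_j\sigma$ of $a$ to $\nest\sigma$ is $L(a)$ if
$a$ is an excedance letter, and $R(a)$ otherwise. Both $j-1-L(a)$ and
$a-1-R(a)$ count the smaller letters to the left of $a$, so
\begin{equation}\label{eq:LR}
L(a)-R(a)=j-a.
\end{equation}

Write $\fix\sigma$ for the number of fixed points, and $\cpk\sigma$ for
the number of \emph{cycle peaks}, that is, of $i\in[n]$ with
$\sigma^{-1}(i)<i>\sigma(i)$. Let $\sigma^*$ be the permutation of
$\{0,\dots,n\}$ with $\sigma^*(0)=n$ and $\sigma^*(i)=\sigma(i)-1$ for
$i\in[n]$, and put
\[
\cpk^*\sigma=\#\{i\in[n-1]:(\sigma^*)^{-1}(i)<i>\sigma^*(i)\}.
\]

\subsection{Excedance sets}

For $\delta\in\{0,1\}$, define
\[
E=E(\sigma)=\{j:\sigma(j)>j\},\qquad
F_\delta=F_\delta(\sigma)=\{\sigma(j)-\delta:j\in E\}.
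\]
Both are subsets of $[n-\delta]$ of size $\exc\sigma$. The following facts
are known in other notation; see \cite[Section~2]{HMZ20} and
\cite[Section~2]{YZL19}.

\begin{lem}\label{lem:sets}
For $\sigma\in\Sym_n$ and $\delta\in\{0,1\}$, we have
\begin{gather}
\cpk^*\sigma=|F_1\setminus E|,\qquad \cpk\sigma=|F_0\setminus E|,
\label{eq:peaks}\\
\nest\sigma+\cros\sigma+(1-\delta)\exc\sigma
=\sum_{a\in F_\delta}a-\sum_{j\in E}j.\label{eq:sum}
\end{gather}
\end{lem}

\begin{proof}
An index $i\in[n-\delta]$ lies in $F_\delta\setminus E$ exactly when
$\sigma(i)\le i$ and $\sigma^{-1}(i+\delta)<i$. This gives
\eqref{eq:peaks}.

We claim that $\nest_i\sigma+\cros_i\sigma=\#\{j:j<i<\sigma(j)\}$. If
$\sigma(i)>i$, this is the definition. If $\sigma(i)\le i$, the definition
gives $\#\{j:\sigma(j)\le i<j\}$, which is the same number because
$\sigma$ maps as many elements into $[i]$ as out of it. Summing over $i$
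gives $\nest\sigma+\cros\sigma=\sum_{j\in E}(\sigma(j)-j-1)$, which is
\eqref{eq:sum}.
\end{proof}

\section{Main results}\label{sec:main}

Suppressing $p$ and $q$ from the notation, set
\begin{align*}
P_n(x,t)&=\sum_{\sigma\in\Sym_n}
p^{\nest\sigma}q^{\cros\sigma}x^{\cpk^*\sigma}t^{\exc\sigma},\\
Q_n(x,t,r)&=\sum_{\sigma\in\Sym_n}
p^{\nest\sigma}q^{\cros\sigma}x^{\cpk\sigma}(qt)^{\exc\sigma}r^{\fix\sigma}.
\end{align*}
The $(p,q)$-Eulerian polynomial is $A_n(p,q,t)=P_n(1,t)$. All variables
are indeterminates. Fix a square root $s$ of $(1+t)^2-4xt$, and let
\[
u=\frac{1+t^2-2xt-(1-t)s}{2(1-x)t},\qquad
v=\frac{(1+t)^2-2xt-(1+t)s}{2xt}.
\]
The main theorem of Han, Mao and Zeng reads as follows.

\begin{thm}[{\cite[Theorem~3.1]{HMZ20}}]\label{thm:main}
For $n\ge1$,
\begin{equation}\label{eq:main1}
A_n(p,q,t)=\left(\frac{1+xt}{1+x}\right)^{n-1}
P_n\left(\frac{(1+x)^2t}{(x+t)(1+xt)},\frac{x+t}{1+xt}\right)
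\end{equation}
and
\begin{equation}\label{eq:main2}
P_n(x,t)=\left(\frac{1+u}{1+uv}\right)^{n-1}A_n(p,q,v).
\end{equation}
\end{thm}

Its companion involves ordinary cycle peaks and fixed points. Setting
$r=0$ restricts it to derangements.

\begin{thm}[{\cite[Theorem~3.6]{HMZ20}}]\label{thm:fix}
For $n\ge1$,
\begin{equation}\label{eq:fix1}
Q_n(1,t,r)=\left(\frac{1+xt}{1+x}\right)^{n}
Q_n\left(\frac{(1+x)^2t}{(x+t)(1+xt)},\frac{x+t}{1+xt},
\frac{(1+x)r}{1+xt}\right)
\end{equation}
and
\begin{equation}\label{eq:fix2}
Q_n(x,t,r)=\left(\frac{1+u}{1+uv}\right)^{n}
Q_n\left(1,v,\frac{(1+uv)r}{1+u}\right).
\end{equation}
\end{thm}

\section{Proofs using an involution}\label{sec:proofs}

\subsection{The mirror involution}

Fix $\delta\in\{0,1\}$ and $i\in[n-\delta]$. Theorem~\ref{thm:main} needs
only $\delta=1$, and Theorem~\ref{thm:fix} only $\delta=0$. Say that $i$
is \emph{free} for $\sigma$ if it lies in both or in neither of
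$E(\sigma)$ and $F_\delta(\sigma)$. When $\delta=0$ we also require
$\sigma(i)\ne i$. We write $\triangle$ for symmetric difference.

\begin{lem}\label{lem:mirror}
On the permutations in $\Sym_n$ for which $i$ is free, there is an
involution $\varphi_i:\sigma\mapsto\sigma'$ such that
\[
E(\sigma')=E(\sigma)\mathbin\triangle\{i\},\qquad
F_\delta(\sigma')=F_\delta(\sigma)\mathbin\triangle\{i\},\qquad
\nest\sigma'=\nest\sigma.
\]
If $\delta=0$, then $\sigma$ and $\sigma'$ have the same fixed points.
\end{lem}

\begin{proof}
\emph{Construction.} Put $m=i+\delta$. Call a letter \emph{big} if it is
greater than $m$, and \emph{small} if it is less than $m$. Let $W$ be the
subword of $\sigma$ in the positions
\[
J=\{j:(j-i)(\sigma(j)-m)\le0\}.
\]
Thus the letters outside $W$ are the small letters to the left of position
$i$ and the big letters to its right. Let $h$ be the number of elements of
$J$ less than $i$.

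If $i\in E\cap F_\delta$, then $\sigma(i)\ge m$ and $\sigma^{-1}(m)\le i$,
so the letters $\ge m$ of $W$ are exactly its first $h+1$ letters. If
$i\notin E\cup F_\delta$, then $\sigma(i)\le m$ and $\sigma^{-1}(m)\ge i$,
so the big letters of $W$ are exactly its first $h$ letters. In either
case, deleting $m$ from $W$ leaves a word $BS$, where $B$ consists of $h$
big letters and $S$ of small letters. Of the $m-1$ small letters, $i-1-h$
lie outside $W$. Hence $S$ has length $h+\delta$.

For $0\le\ell\le2h+\delta$, insert $m$ into $BS$ after the first $\ell$
letters and write the result in the positions $J$, leaving the rest of
$\sigma$ alone. Call this permutation $\sigma_\ell$. Then
$\sigma=\sigma_k$ for a unique $k$, and we define
\[
\sigma'=\sigma_{k'},\qquad k'=2h+\delta-k.
\]
Since $i$ is the $(h+1)$st element of $J$, every $\sigma_\ell$ satisfies
\begin{equation}\label{eq:sides}
(j-i)(\sigma_\ell(j)-m)\le0\qquad\text{for all }j\in J.
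\end{equation}
So all the $\sigma_\ell$ have the same $J$, $B$ and $S$, and the rule
applied to $\sigma'$ returns $\sigma$. Equality $k=k'$ would mean
$\delta=0$ and $\sigma(i)=i$, which is excluded.

\smallskip
\emph{Excedances.} By \eqref{eq:sides} and $i\le m\le i+1$, in every
$\sigma_\ell$ the positions of $J$ less than $i$ are excedances and those
greater than $i$ are not. Likewise the letters of $B$ are excedance
letters and those of $S$ are not. Hence $E\setminus\{i\}$ and
$F_\delta\setminus\{i\}$ do not depend on $\ell$. These two sets have equal
size for $\sigma$, and $|E|=|F_\delta|$ always. Therefore, for each
$\sigma_\ell$, the index $i$ lies in both or in neither of $E$ and
$F_\delta$. It lies in both when $\sigma_\ell(i)>i$, that is, when
$\ell<h+\delta$. This holds for the smaller of $k,k'$ and fails for the
larger, as required.

If $\delta=0$, then by \eqref{eq:sides} the only possible fixed point in
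$J$ is $i$. It is fixed only for $\ell=h$, which differs from $k$ and
$k'$. So in this case the fixed points are unchanged, and in both cases
$i$ is free for $\sigma'$.

\smallskip
\emph{Nestings.} We show that every letter keeps its contribution. In each
$\sigma_\ell$, the big letters, read from left to right, form $B$ followed
by the big letters outside $W$. The small letters form the small letters
outside $W$ followed by $S$. So $L(a)$ for big $a$, and $R(a)$ for small
$a$, do not depend on $\ell$. This settles the letters of $B$, which
contribute $L$, and those of $S$, which contribute $R$. A letter outside
$W$ does not move, so by \eqref{eq:LR} it keeps both $L$ and $R$.

Only $m$ remains, and by symmetry we may assume $k<k'$, so that
$k\le h<k'$. In $\sigma$ it is an excedance letter, and the larger letters
to its left are the first $k$ letters of $B$. In $\sigma'$ it is not an
excedance letter, and the smaller letters to its right are the last $k$
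letters of $S$. It contributes $k$ in both.
\end{proof}

\begin{example}
Take $\delta=1$ and $i=4$, so $m=5$. With the subword underlined,
\[
\sigma=\underline{8}\ \underline{\mathbf5}\ 1\ \underline{6}\
\underline{3}\ 9\ \underline{2}\ 7\ \underline{4}
\quad\longleftrightarrow\quad
\sigma'=\underline{8}\ \underline{6}\ 1\ \underline{3}\
\underline{2}\ 9\ \underline{\mathbf5}\ 7\ \underline{4}.
\]
Here $B=86$ and $S=324$, and the letter $5$ passes from the second place
of the subword to the second last. The set $E$ changes from $\{1,2,4,6\}$
to $\{1,2,6\}$, and $F_1$ from $\{4,5,7,8\}$ to $\{5,7,8\}$. Both
permutations have $(\nest,\cros,\cpk^*)=(4,7,3)$.
\end{example}

Adding $i$ to both $E$ and $F_\delta$ does not change the right side of
\eqref{eq:sum}. Hence $\varphi_i$ preserves the weight
\[
w_\delta(\sigma)=p^{\nest\sigma}q^{\cros\sigma+(1-\delta)\exc\sigma}.
\]

\subsection{Proof of Theorem~\ref{thm:main}}

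Take $\delta=1$. Let $g(E,F)$ be the total weight of the $\sigma\in\Sym_n$
with $E(\sigma)=E$ and $F_1(\sigma)=F$. Each pair $(E,F)$ can be written
uniquely as $(V\cup C,K\cup C)$ with $V,K,C\subseteq[n-1]$ pairwise
disjoint. Applying $\varphi_i$ for the elements $i$ of $C$ one at a time
gives
\[
g(V\cup C,K\cup C)=g(V,K),
\]
and this vanishes unless $|V|=|K|$. The permutations counted on the left
have $\exc=|V|+|C|$ and, by \eqref{eq:peaks}, $\cpk^*=|K|$. Summing first
over $C$, we obtain
\begin{equation}\label{eq:gamma}
P_n(x,t)=\sum_{k}\gamma_{n,k}\,(xt)^k(1+t)^{n-1-2k},
\end{equation}
where $\gamma_{n,k}$ is the sum of $g(V,K)$ over disjoint $k$-subsets
$V,K$ of $[n-1]$. Consequently $P_n(x_1,t_1)=c^{n-1}P_n(x_2,t_2)$ whenever
\begin{equation}\label{eq:scale}
1+t_1=c(1+t_2)\qquad\text{and}\qquad x_1t_1=c^2x_2t_2.
\end{equation}
These conditions hold for
\[
(x_1,t_1)=(1,t),\quad
(x_2,t_2)=\left(\frac{(1+x)^2t}{(x+t)(1+xt)},\frac{x+t}{1+xt}\right),\quad
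c=\frac{1+xt}{1+x},
\]
which proves \eqref{eq:main1}. Next, the relations
$s^2-(1-t)^2=4(1-x)t$ and $(1+t)^2-s^2=4xt$ give
\[
u=\frac{s-1+t}{s+1-t},\qquad v=\frac{1+t-s}{1+t+s},\qquad
\frac{1+u}{1+uv}=\frac{1+t+s}{2}.
\]
Taking $c$ to be the last quantity, we have $cv=(1+t-s)/2$. So
\eqref{eq:scale} holds for $(x_1,t_1)=(x,t)$ and $(x_2,t_2)=(1,v)$, which
proves \eqref{eq:main2}. \qed

\subsection{Proof of Theorem~\ref{thm:fix}}

Take $\delta=0$ and consider the permutations with a given set $Z$ of
fixed points. Their sets $E$ and $F_0$ lie in $[n]\setminus Z$, and the
maps $\varphi_i$ preserve $Z$. The summation leading to \eqref{eq:gamma}
therefore applies with $[n]\setminus Z$ in place of $[n-1]$. Multiplying
by $r^{|Z|}$ and summing over $Z$ gives
\begin{equation}\label{eq:gammafix}
Q_n(x,t,r)=\sum_{j,k}\gamma_{n,k,j}\,r^j(xt)^k(1+t)^{n-j-2k},
\end{equation}
where $\gamma_{n,k,j}$ is the sum of $w_0(\sigma)$ over the $\sigma$ with
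$\exc\sigma=k$, $\fix\sigma=j$ and $E\cap F_0=\varnothing$. Thus
\eqref{eq:scale} implies $Q_n(x_1,t_1,r)=c^nQ_n(x_2,t_2,r/c)$, and the two
substitutions above yield \eqref{eq:fix1} and \eqref{eq:fix2}. \qed

\begin{remark}
At $x=1$, \eqref{eq:gammafix} is the expansion of Shin and
Zeng~\cite[Theorem~8]{SZ12}. Since $\inv=\exc+2\nest+\cros$, where $\inv$
counts inversions \cite[Eq.~(40)]{SZ10}, the case $x=1$, $p=q^2$ of
\eqref{eq:gamma} is the expansion of Yan, Zhou and
Lin~\cite[Theorem~3]{YZL19}.
\end{remark}

\begin{remark}
The contributions of the letters form the inversion tables of the subword
of excedance letters and of the complementary subword. Together with $E$
and $F_\delta$ they determine $\sigma$; this observation underlies the
encoding of Foata and Zeilberger~\cite{FZ90}. It follows that the maps
$\varphi_i$, extended by the identity where $i$ is not free, commute. They
are the counterpart on permutations of the color switches
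in~\cite{Lin17,YZL19,HMZ20}. The proofs above use neither this
observation nor any description of which tables can occur.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bra08}
P. Br\"and\'en, Actions on permutations and unimodality of descent
polynomials, European J. Combin. 29 (2008), 514--531.

\bibitem{CSZ97}
R. J. Clarke, E. Steingr\'imsson and J. Zeng, New Euler--Mahonian
statistics on permutations and words, Adv. in Appl. Math. 18 (1997),
237--270.

\bibitem{CJZ19}
M. C. Cooper, W. S. Jones and Y. Zhuang, On the joint distribution of
cyclic valleys and excedances over conjugacy classes of $\Sym_n$,
arXiv:1906.05191.

\bibitem{Cor07}
S. Corteel, Crossings and alignments of permutations, Adv. in Appl. Math.
38 (2007), 149--163.

\bibitem{FS70}
D. Foata and M.-P. Sch\"utzenberger, \emph{Th\'eorie g\'eom\'etrique des
polyn\^omes eul\'eriens}, Lecture Notes in Math. 138, Springer, Berlin,
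1970.

\bibitem{FS74}
D. Foata and V. Strehl, Rearrangements of the symmetric group and
enumerative properties of the tangent and secant numbers, Math. Z. 137
(1974), 257--264.

\bibitem{FZ90}
D. Foata and D. Zeilberger, Denert's permutation statistic is indeed
Euler--Mahonian, Stud. Appl. Math. 83 (1990), 31--59.

\bibitem{FV79}
J. Fran\c con and G. Viennot, Permutations selon leurs pics, creux,
doubles mont\'ees et double descentes, nombres d'Euler et nombres de
Genocchi, Discrete Math. 28 (1979), 21--35.

\bibitem{HMZ20}
B. Han, J. Mao and J. Zeng, Eulerian polynomials and excedance statistics,
Adv. in Appl. Math. 121 (2020), 102092; arXiv:1908.01084.

\bibitem{Lin17}
Z. Lin, On $\gamma$-positive polynomials arising in pattern avoidance,
Adv. in Appl. Math. 82 (2017), 1--22.

\bibitem{SZ10}
H. Shin and J. Zeng, The $q$-tangent and $q$-secant numbers via continued
fractions, European J. Combin. 31 (2010), 1689--1705.

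\bibitem{SZ12}
H. Shin and J. Zeng, The symmetric and unimodal expansion of Eulerian
polynomials via continued fractions, European J. Combin. 33 (2012),
111--127.

\bibitem{Ste97}
J. R. Stembridge, Enriched $P$-partitions, Trans. Amer. Math. Soc. 349
(1997), 763--788.

\bibitem{SW14}
H. Sun and Y. Wang, A group action on derangements, Electron. J. Combin.
21(1) (2014), Paper 1.67.

\bibitem{YZL19}
S. H. F. Yan, H. Zhou and Z. Lin, A new encoding of permutations by
Laguerre histories, Electron. J. Combin. 26(3) (2019), Paper 3.47;
arXiv:1902.01546.

\bibitem{Zhu17}
Y. Zhuang, Eulerian polynomials and descent statistics, Adv. in Appl.
Math. 90 (2017), 86--144.

\end{thebibliography}

\end{document}
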